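\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,times}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\DG}{\mathsf{DG}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Iteration Complexity of the Min-Max Langevin Algorithm}
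\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the iteration complexity of the finite-particle min-max Langevin algorithm for entropy-regularized zero-sum games on $\R^d$ with an $L$-smooth, strongly convex-strongly concave payoff of condition number $\kappa$.
With $N$ particles and step size $\eta$, we show that the average particle has bias $O(L^2\eta^2d+\kappa^3d/N^2)$, both in KL divergence and in normalized duality gap.
It follows that error $\eps$ is reached in $O\big((\kappa^2+\kappa\sqrt{d/\eps})\log(\kappa d/\eps)\big)$ iterations with $O(\kappa^{3/2}\sqrt{d/\eps})$ particles.
The previous bound, due to Cai, Mitra, Wang and Wibisono, was $\tilde O(\kappa^4d/\eps)$ for each of these quantities.
We prove a lower bound that matches our iteration count up to a universal constant, for every number of particles and every constant step size.
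Our number of particles is optimal in $d$ and $\eps$, and is within a factor $\kappa$ of optimal when $d\ge\kappa$.
For the joint law of $N\gtrsim\kappa$ particles, we reduce the particle bias from $O(\kappa^4d)$ to $O(\kappa d)$.
No bound on third derivatives and no smallness of the interaction is required.
\end{abstract}

%%%%%%%%%%%%%%%%
\section{Introduction}

Zero-sum games with continuous actions arise in generative modeling, adversarial training and robust optimization.
If both players randomize and are rewarded for the entropy of their strategies, the solution is the quantal response equilibrium of \citet{MP95}.
This is a pair of distributions, each of which is a Gibbs measure determined by the other.
Computing it is therefore a sampling problem whose target is not known in advance.

The most direct method represents each strategy by $N$ particles and moves them by noisy gradient descent-ascent.
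This is the \emph{min-max Langevin algorithm}.
\citet{CMWW25} analyzed it for smooth, strongly convex-strongly concave payoffs with condition number $\kappa$.
They showed that $O(\kappa^4d/\eps)$ particles and $\tilde O(\kappa^4d/\eps)$ iterations bring a randomly chosen particle within $\eps$ of the equilibrium in KL divergence.

The algorithm contains two simpler methods as special cases.
Deterministic gradient descent-ascent needs about $\kappa^2$ iterations, because the interaction rotates the iterates.
The unadjusted Langevin algorithm (ULA) needs about $\kappa\sqrt{d/\eps}$ iterations on a Gaussian target, because it is biased.
Both counts are far below $\kappa^4d/\eps$, which raises the following question.

\begin{center}
\itshape
Does the min-max Langevin algorithm need more iterations than these two special cases?\\
How many particles does it need?
\end{center}

We show that the worst-case number of iterations is exactly the sum of the two counts, up to a universal constant.
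We also show that the number of particles grows only as $\sqrt{d/\eps}$.
Table~\ref{Tab} summarizes the results.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
 & \citet{CMWW25} & Upper bound here & Lower bound here\\ \hline
Bias, all particles & $\kappa^4d+\kappa^3L\eta dN$ & $\kappa d+L^2\eta^2dN$ & \\
Bias, average particle & $\kappa^4d/N+\kappa^3L\eta d$ & $\kappa^3d/N^2+L^2\eta^2d$ & $\kappa d/N^2+L^2\eta^2d$\\
Iterations & $\kappa^4d/\eps$ & $\kappa^2+\kappa\sqrt{d/\eps}$ & $\kappa^2+\kappa\sqrt{d/\eps}$\\
Particles & $\kappa^4d/\eps$ & $\kappa^{3/2}\sqrt{d/\eps}$ & $\kappa^{1/2}\sqrt{d/\eps}$
\end{tabular}
\caption{Guarantees in KL divergence, up to universal constants. All three iteration counts carry the same factor $\log(\kappa d/\eps)$. Our bound in the first row is for $N\gtrsim\kappa$. The lower bounds in the second and fourth rows are shown for $d,N\ge\kappa$.}
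\label{Tab}
\end{table}

\paragraph{Related work}
\citet{WC24} asked whether the mean-field min-max Langevin dynamics converges.
Under strong convexity-concavity it does so exponentially fast \citep{CHMR24,CMWW25}.
For general payoffs the equilibrium is locally stable \citep{SSMC26,WC26}, but global convergence can fail \citep{MPV26}.
\citet{KYOYS24} and \citet{DDFZ24} give discrete-time particle guarantees for other algorithms, which use averaged gradients or an inner sampling loop.
To our knowledge, the bounds of \citet{CMWW25} are the best available for the unmodified algorithm under their assumption.

The exponents in our bias bound have precedents in other settings.
The rate $1/N^2$ for the relative entropy of a few particles was discovered by \citet{Lacker23} for continuous-time systems.
\citet{LLF23} and \citet{AL26} made it uniform in time under a smallness condition on the interaction, which fails here when $\kappa$ is large.
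\citet{KZCEL24} used this rate for sampling, and \citet{RW24} removed the smallness condition for a class of mean-field Gibbs measures.
The stationary law of a min-max particle system has no explicit Gibbs form.
For ULA, \citet{PW26} proved a Wasserstein bias of first order in the step size without bounds on third derivatives.
We control both sources of bias together, in the duality gap, with explicit dependence on $\kappa$ and $d$.

Our starting point is the view of a Langevin step as a gradient step followed by a heat flow \citep{Wibisono18}.
We use the evolution variational inequality for the heat flow as \citet{DMM19} do, but we retain a Fisher information term that their argument discards.
The main new ingredient is an information inequality for the Brenier map (Lemma~\ref{Lem:Brenier}).
Its proof applies a determinant inequality to the Jacobian of a transport map, in the spirit of \citet{Barthe98}.
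We use it to decouple dependent variables, much as mutual information is used to bound generalization error \citep{XR17}.

\subsection{Problem Setting}

Let $V\colon\R^d\times\R^d\to\R$ be a payoff function, let $\tau>0$, and let $H$ denote differential entropy. The game is
\begin{equation}\label{Eq:Game}
\min_{\rho^X}\max_{\rho^Y}\ \F_\tau(\rho^X,\rho^Y),\qquad
\F_\tau(\rho^X,\rho^Y)=\E_{\rho^X\otimes\rho^Y}[V]-\tau H(\rho^X)+\tau H(\rho^Y).
\end{equation}
We write $\bar\nu=\bar\nu^X\otimes\bar\nu^Y$ for its equilibrium. The duality gap is
\[
\DG(\rho^X,\rho^Y)=\max_{\mu}\F_\tau(\rho^X,\mu)-\min_{\mu}\F_\tau(\mu,\rho^Y).
\]
The min-max Langevin algorithm with step size $\eta$ updates the particles $z_k^i=(x_k^i,y_k^i)$, $i\in[N]$, by
\begin{equation}\label{Eq:Alg}
\begin{aligned}
x_{k+1}^i&=x_k^i-\frac\eta N\sum_{j\in[N]}\nabla_xV(x_k^i,y_k^j)+\sqrt{2\tau\eta}\,\zeta_k^{x,i},\\
y_{k+1}^i&=y_k^i+\frac\eta N\sum_{j\in[N]}\nabla_yV(x_k^j,y_k^i)+\sqrt{2\tau\eta}\,\zeta_k^{y,i},
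\end{aligned}
\end{equation}
with independent standard Gaussian noise.
Let $\rho_k$ be the law of $\bz_k=(z_k^1,\dots,z_k^N)\in\R^{2dN}$.
For any law $\rho$ on $\R^{2dN}$, let $\rho^{\avg}$ be the average of its $N$ marginals on $\R^{2d}$.
Thus $\rho_k^{\avg}$ is the law of a uniformly chosen particle, called the \emph{average particle}.

\begin{framed}
\noindent\textbf{Main Result 1:} For $N\gtrsim\kappa$, the joint law $\rho_k$ approaches $\bar\nu^{\otimes N}$ up to a KL bias of order $\kappa d+L^2\eta^2dN$ (Theorem~\ref{Thm:Joint}).

\medskip
\noindent\textbf{Main Result 2:} For every $N\ge1$, the average particle has bias of order at most $L^2\eta^2d+\kappa^3d/N^2$, in KL divergence and in $\DG/\tau$ (Theorem~\ref{Thm:Avg}).

\medskip
\noindent\textbf{Main Result 3:} The iteration complexity of~\eqref{Eq:Alg} from a warm start is
\[
\Theta\Big(\big(\kappa^2+\kappa\sqrt{d/\eps}\big)\log(\kappa d/\eps)\Big)
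\]
(Corollary~\ref{Cor:Complexity} and Theorem~\ref{Thm:LowerIter}).
\end{framed}

\paragraph{Organization:}
Section~\ref{Sec:Prelim} fixes the notation and the assumption.
Section~\ref{Sec:Gap} introduces the error measure that we work with.
The upper bounds are in Section~\ref{Sec:Upper}, and the lower bounds are in Section~\ref{Sec:Lower}.
Section~\ref{Sec:Discussion} describes what remains open.
All proofs are in the appendix.

%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{Sec:Prelim}

\subsection{Notation and Definitions}

Let $\P(\R^n)$ be the set of probability distributions on $\R^n$ with finite second moment.
We identify a distribution with its density when it has one, and set $H(\rho)=-\infty$ otherwise.
We write $\KL$ for the Kullback-Leibler divergence, $W_2$ for the Wasserstein distance, $I(\cdot\,;\cdot)$ for mutual information, and $J(\rho)=\E_\rho|\nabla\log\rho|^2$ for Fisher information.
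The Euclidean norm is $|\cdot|$.
For a random vector $U$ we set $\|U\|_2=(\E|U|^2)^{1/2}$ and $\Var(U)=\|U-\E U\|_2^2$.
A distribution $\mu$ satisfies the log-Sobolev inequality with constant $a$ ($a$-LSI) if $\E_\rho|\nabla\log(\rho/\mu)|^2\ge2a\,\KL(\rho\,\|\,\mu)$ for all $\rho$.

\subsection{Assumptions}

We work under the assumption of \citet{CMWW25}.

\begin{assumption}\label{As}
The payoff $V$ is of class $C^4$, and there are constants $0<\alpha\le L$ such that, everywhere,
\[
\nabla^2_{xx}V\succeq\alpha\,\Id,\qquad-\nabla^2_{yy}V\succeq\alpha\,\Id,\qquad\|\nabla^2V\|_{\mathsf{op}}\le L.
\]
\end{assumption}

We set $\kappa=L/\alpha$.
The equilibrium $\bar\nu$ exists and is unique \citep[Lemma~2]{CMWW25}; apart from this quoted fact, we use only two derivatives of $V$.
Let $z^*\in\R^{2d}$ be the saddle point of $V$, and let $\bz^*=(z^*,\dots,z^*)$.
Our upper bounds hold for step sizes
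\begin{equation}\label{Eq:Step}
0<\eta\le\min\Big\{\frac{\alpha}{L^2},\ \frac1{16L}\Big\}.
\end{equation}
This contains the earlier range $\eta\le\alpha/(64L^2)$.

%%%%%%%%%%%%%%%%
\section{Properties of the Best Response and Duality Gap}\label{Sec:Gap}

It is convenient to treat a pair $z=(x,y)$ as a single action in a symmetric game.
For $z=(x,y)$ and $w=(x',y')$, define
\[
\Omega(z,w)=V(x,y')-V(x',y).
\]
This function is antisymmetric, and it is strongly convex in $z$.
For $p\in\P(\R^{2d})$, let $f_p(z)=\E_{W\sim p}\,\Omega(z,W)$, and let $\Phi(p)$ be the distribution proportional to $e^{-f_p/\tau}$.
Then $\Phi(p)$ is the product of the two players' best responses to the marginals $p^X$ and $p^Y$ of $p$. In particular, $\Phi(\bar\nu)=\bar\nu$.
We measure error by the divergence from the best response:
\[
\Gap(p)=\KL\big(p\,\|\,\Phi(p)\big),\qquad
\Gap_N(\rho)=\KL\big(\rho\,\|\,\Phi(\rho^{\avg})^{\otimes N}\big).
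\]
These quantities dominate the usual error measures. The proof is in Appendix~\ref{App:Gap}.

\begin{lemma}\label{Lem:Gap}
Under Assumption~\ref{As}, for all $p\in\P(\R^{2d})$ and $\rho\in\P(\R^{2dN})$ of finite entropy,
\[
\DG(p^X,p^Y)\le\tau\,\Gap(p),\qquad\KL(p\,\|\,\bar\nu)\le\Gap(p),\qquad\Gap(\rho^{\avg})\le\frac1N\Gap_N(\rho),
\]
and
\[
\frac{\alpha}{2\tau}W_2(\rho,\bar\nu^{\otimes N})^2\le\KL(\rho\,\|\,\bar\nu^{\otimes N})\le\Gap_N(\rho).
\]
\end{lemma}

%%%%%%%%%%%%%%%%
\section{Analysis of the Finite-Particle Min-Max Langevin Algorithm}\label{Sec:Upper}

The initial law $\rho_0\in\P(\R^{2dN})$ is arbitrary and may be a point mass. It enters only through
\begin{equation}\label{Eq:Err}
R^2=\frac1N\E|\bz_0-\bz^*|^2+\frac{4\tau d}{\alpha},\qquad
\Err(t)=\frac{10\,\kappa LR^2}{\tau}\,e^{-\alpha t/2}.
\end{equation}
The exponent in $\Err$ is half of that in \citet{CMWW25}, which costs a factor of two in the number of iterations.

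\subsection{Biased Convergence of the Joint Law}

\begin{theorem}\label{Thm:Joint}
Suppose Assumption~\ref{As} and~\eqref{Eq:Step} hold, and let $k\eta\ge1/L$. If $N\ge48\kappa$, then
\[
\Gap_N(\rho_k)\le26\,\kappa d+100\,L^2\eta^2dN+N\,\Err(k\eta).
\]
For every $N\ge1$ we also have $\Gap_N(\rho_k)\le(6+\log\kappa)\,dN+N\,\Err(k\eta)$.
\end{theorem}

To prove this, we couple the stationary particles $Z^j$ optimally with independent samples $\bar Z^i$ from their best response.
Convexity and antisymmetry then reduce the problem to showing that $\bar Z^i$ and $Z^j$ are nearly independent for $i\ne j$.
The optimal coupling is deterministic, so this requires an argument.
The next lemma provides it: the dependence created by the coupling is at most the dependence already present among the $Z^j$.

\begin{lemma}\label{Lem:Brenier}
Let $\nu\in\P(\R^D)$ and $\rho\in\P(\R^{DN})$ have positive $C^1$ densities, and suppose each of the $N$ marginals of $\rho$ on $\R^D$ equals $q$.
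Let $\bZ\sim\rho$ and $\bar\bZ\sim\nu^{\otimes N}$ be optimally coupled for $W_2$. Then
\[
\sum_{j\in[N]}I\big(Z^j;(\bar Z^i)_{i\ne j}\big)\le\KL(\rho\,\|\,q^{\otimes N}).
\]
\end{lemma}

The bound is linear in $\kappa$ for the following reason.
The force that one particle exerts on the others has a uniform part, which moves only their center of mass, and a remainder.
By convexity and the Brascamp-Lieb inequality, the remainder has mean square $O(\tau Ld)$, a factor $\kappa$ below what the Lipschitz constant alone would give.
Lemma~\ref{Lem:Brenier} is proved in Appendix~\ref{App:Brenier}, and Theorem~\ref{Thm:Joint} in Appendix~\ref{App:Main}.

\subsection{Biased Convergence of the Average Particle}

Dividing Theorem~\ref{Thm:Joint} by $N$ gives a particle bias of order $1/N$.
We can do better, because the law of one particle responds, to first order, only to the conditional mean of its drift.
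This conditional mean fluctuates much less than the drift itself.

\begin{theorem}\label{Thm:Avg}
Suppose Assumption~\ref{As} and~\eqref{Eq:Step} hold. For all $N\ge1$ and $k\eta\ge1/L$,
\[
\Gap(\rho_k^{\avg})\le100\,L^2\eta^2d+14000\,\frac{\kappa^3d}{N^2}+\Err(k\eta).
\]
\end{theorem}

The proof is in Appendix~\ref{App:Main}.

We call $\rho_0$ a \emph{warm start} if the $z_0^i$ are i.i.d.\ $\N(m,\frac\tau L\Id)$ with $|m-z^*|^2\le\tau\kappa^2d/\alpha$.
This is the initialization of \citet[Corollary~8]{CMWW25}, who find $m$ by deterministic gradient descent-ascent.
As in their result, that preliminary phase is counted separately.

\begin{corollary}\label{Cor:Complexity}
Suppose Assumption~\ref{As} holds and $0<\eps\le1/2$. Run~\eqref{Eq:Alg} from a warm start with
\[
\eta=\min\Big\{\frac\alpha{L^2},\ \frac1{18L}\sqrt{\frac\eps d}\Big\},\qquad
N\ge\min\Big\{210\,\kappa^{3/2}\sqrt{\frac d\eps},\ \frac{78\,\kappa d}{\eps}\Big\}.
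\]
Then the average particle has KL divergence at most $\eps$ from $\bar\nu$, and duality gap at most $\tau\eps$, for all
\[
k\ge2\max\Big\{\kappa^2,\ 18\,\kappa\sqrt{\frac d\eps}\Big\}\log\frac{210\,\kappa^4d}{\eps}.
\]
\end{corollary}

An iteration evaluates $N^2$ gradients. The total number of evaluations therefore drops from $\tilde O(\kappa^{12}(d/\eps)^3)$ to $\tilde O(\kappa^5d/\eps+\kappa^4(d/\eps)^{3/2})$.

\subsection{The Finite-Particle Dynamics}

Write~\eqref{Eq:Alg} as $\bz_{k+1}=\bz_k+\eta\,b(\bz_k)+\sqrt{2\tau\eta}\,\zeta_k$. Our bounds are uniform as $\eta\to0$, so they pass to continuous time.

\begin{corollary}\label{Cor:Cont}
Under Assumption~\ref{As}, let $\mu_t$ be the law of the solution of $d\bZ_t=b(\bZ_t)\,dt+\sqrt{2\tau}\,dW_t$ with $\bZ_0\sim\rho_0$. For $t\ge1/L$,
\[
\Gap(\mu_t^{\avg})\le14000\,\frac{\kappa^3d}{N^2}+\Err(t).
\]
If $N\ge48\kappa$, then also $\Gap_N(\mu_t)\le26\,\kappa d+N\,\Err(t)$.
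\end{corollary}

Both corollaries are proved in Appendix~\ref{App:Cor}.

%%%%%%%%%%%%%%%%
\section{Lower Bounds}\label{Sec:Lower}

We state the lower bounds for the marginal error
\[
\mathsf M(p)=\KL(p^X\,\|\,\bar\nu^X)+\KL(p^Y\,\|\,\bar\nu^Y).
\]
It is at most $\KL(p\,\|\,\bar\nu)$, and it is at most $\DG(p^X,p^Y)/\tau$ by \citet[Lemma~2]{CMWW25}. The lower bounds therefore apply to both.

\begin{theorem}\label{Thm:LowerIter}
Let $d\ge1$, $\kappa\ge2$ and $0<\eps\le d/200$.
There are a quadratic payoff satisfying Assumption~\ref{As} and a warm start such that, for every $N\ge1$ and every $\eta>0$, the bound $\mathsf M(\rho_k^{\avg})\le\eps$ implies
\[
k\ge\max\Big\{\frac{\kappa^2}{2},\ \frac{\kappa}{44}\sqrt{\frac d\eps}\Big\}\log\frac{\kappa d}{\eps}.
\]
\end{theorem}

This matches Corollary~\ref{Cor:Complexity}, including the logarithm.
The next result concerns the stationary law $\rho_\infty$ of the algorithm.

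\begin{theorem}\label{Thm:LowerBias}
Let $d\ge4$, $\kappa\ge64$ and $N\ge1$, and let $\eta$ satisfy~\eqref{Eq:Step}.
There is a quadratic payoff satisfying Assumption~\ref{As} for which
\[
\mathsf M(\rho_\infty^{\avg})\ge10^{-4}\,d\,\max\Big\{L^2\eta^2,\ \frac{\min\{\kappa,d,N\}}{N^2}\Big\}.
\]
\end{theorem}

In particular, a stationary error of at most $\eps\le1$ on every game requires $N\gtrsim\sqrt{\min\{\kappa,d\}\,d/\eps}$.
The example behind the second term is a chain of weakly confined coordinates.
The interaction carries their fluctuations to one strongly confined coordinate and inflates its variance.
Both theorems are proved in Appendix~\ref{App:Lower}.

%%%%%%%%%%%%%%%%
\section{Discussion}\label{Sec:Discussion}

We have shown that the min-max Langevin algorithm needs no more iterations than gradient descent-ascent and ULA already need on quadratic problems.
The step-size term in the bias is sharp in all parameters, and the particle term is sharp in $d$ and $N$.

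We have not determined the power of $\kappa$ in the particle term.
For $d,N\ge\kappa$, the worst-case bias lies between $\kappa d/N^2$ and $\kappa^3d/N^2$.
We also do not know whether the bound $\kappa d$ for the joint law can be improved.
Finally, our lower bounds concern the update~\eqref{Eq:Alg} with a constant step size, and they do not rule out faster methods for the game~\eqref{Eq:Game}.

%%%%%%%%%%%%%%%%
\newpage
\appendix

%%%%%%%%%%%%%%%%
\section{Technical Lemmas}

Replacing $z$ by $z/\sqrt\tau$ and $V$ by $V(\sqrt\tau\,\cdot)/\tau$ leaves $\alpha$, $L$, $\eta$ and all KL divergences unchanged.
We therefore take $\tau=1$ throughout the appendix. We write $D=2d$.

\subsection{Standard Facts}

All distributions below have finite second moment.

\begin{enumerate}
\item[(F1)] \emph{Functional inequalities} \citep{BGL14,OV00}.
An $a$-strongly log-concave distribution satisfies $a$-LSI.
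If $\mu$ satisfies $a$-LSI, then its image under an $\ell$-Lipschitz map satisfies $(a/\ell^2)$-LSI.
The $a$-LSI passes to weak limits.
It implies Talagrand's inequality $W_2(\rho,\mu)^2\le\frac2a\KL(\rho\,\|\,\mu)$.
It also implies the Poincar\'e inequality, so $\Var_\mu(\phi)\le D\ell^2/a$ for every $\ell$-Lipschitz map $\phi$ into $\R^D$.

\item[(F2)] \emph{Decoupling.}
Suppose the law of $B$ satisfies $a$-LSI, and let $A$ be another random vector.
Then there is a copy $B'$ of $B$, independent of $A$, with $\|B-B'\|_2^2\le\frac2aI(A;B)$.
To construct it, couple the conditional law of $B$ given $A$ optimally with the law of $B$, and apply Talagrand's inequality.

\item[(F3)] \emph{Superadditivity.}
If $\rho$ has marginals $\rho^i$, then $\KL(\rho\,\|\,\bigotimes_i\mu^i)\ge\sum_i\KL(\rho^i\,\|\,\mu^i)$ and $J(\rho)\ge\sum_iJ(\rho^i)$ \citep{Carlen91}.
Both functionals are convex in $\rho$.
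If the $B_i$ are independent, then $\sum_iI(A;B_i)\le I(A;(B_i)_i)$.

\item[(F4)] \emph{Heat flow.}
Let $p_t=p_0*\N(0,2t\,\Id)$. For $t>0$ we have $\frac d{dt}H(p_t)=J(p_t)$, and $J(p_t)$ is nonincreasing.
For $\mu$ of finite entropy, the evolution variational inequality \citep[Chapter~11]{AGS08} gives
\[
W_2(p_s,\mu)^2-W_2(p_0,\mu)^2\le2\int_0^s\big(H(p_t)-H(\mu)\big)\,dt.
\]

\item[(F5)] \emph{Entropy and Fisher information.}
On $\R^n$, if $J(\rho)<\infty$, then $H(\mu)-H(\rho)\le\sqrt{J(\rho)}\,W_2(\rho,\mu)$ \citep{OV00}.
Stam's inequality states that $H(\rho)\ge\frac n2\log\frac{2\pi e\,n}{J(\rho)}$ \citep[see][]{Carlen91}.

\item[(F6)] \emph{Brascamp-Lieb inequality} \citep{BL76}.
If $\nu\propto e^{-f}$ with $f\in C^2$ strongly convex, then $\Var_\nu(\phi)\le\E_\nu\langle\nabla\phi,(\nabla^2f)^{-1}\nabla\phi\rangle$ for every real Lipschitz function $\phi\in C^1$.

\item[(F7)] \emph{Regularity of the Brenier map} \citep{CEF19}.
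If $\mu$ and $\rho$ have positive, locally H\"older densities on $\R^n$, then the optimal map from $\mu$ to $\rho$ is a $C^1$ diffeomorphism of $\R^n$ and is the gradient of a convex function.
\end{enumerate}

\subsection{Proof of Lemma~\ref{Lem:Gap} (Properties of the Gap)}\label{App:Gap}

\begin{proof}
Let $\Psi(p)=\log\int e^{-f_p}$. The Gibbs variational principle gives
\begin{equation}\label{Eq:Gibbs}
\Psi(p)=\max_\mu\{H(\mu)-\E_\mu f_p\},
\end{equation}
and the maximum is attained at $\mu=\Phi(p)$.
Antisymmetry of $\Omega$ gives $\E_pf_p=0$. Hence
\begin{equation}\label{Eq:GapFormula}
\Gap(p)=\Psi(p)-H(p),\qquad\Gap_N(\rho)=N\Psi(\rho^{\avg})-H(\rho).
\end{equation}
In particular, $\Psi(\bar\nu)=H(\bar\nu)$.
Taking $\mu=\bar\nu$ in~\eqref{Eq:Gibbs} and using antisymmetry again, we get $\Psi(p)\ge\Psi(\bar\nu)+\E_pf_{\bar\nu}$.
With $p=\rho^{\avg}$, this yields
\[
\KL(\rho\,\|\,\bar\nu^{\otimes N})=N\big(\Psi(\bar\nu)+\E_pf_{\bar\nu}\big)-H(\rho)\le\Gap_N(\rho).
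\]
The case $N=1$ is the bound $\KL(p\,\|\,\bar\nu)\le\Gap(p)$.
The Wasserstein bound follows from (F1), and $N\,\Gap(\rho^{\avg})\le\Gap_N(\rho)$ follows from (F3).
Finally, the duality gap is the sum of the KL divergences of $p^X$ and $p^Y$ from the two factors of $\Phi(p)$ \citep[Lemma~1]{CMWW25}.
By (F3), this sum is at most $\Gap(p)$.
\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Brenier} (Information Inequality for the Brenier Map)}\label{App:Brenier}

\begin{proof}
By (F7), $\bZ=\nabla u(\bar\bZ)$, where $u\in C^2$ has a positive definite Hessian.
Let $S=\nabla^2u(\bar\bZ)$, and let $S_{jj}$ be its $j$-th diagonal block of size $D\times D$.
The change of variables formula gives
\[
\prod_j\nu(\bar Z^j)=\rho(\bZ)\det S.
\]

Fix $j$, and consider the map that replaces the block $\bar z^j$ of $\bar\bz$ by $\nabla_ju(\bar\bz)$ and leaves the other blocks unchanged.
This map is $C^1$. It is injective, because $u$ is strictly convex in $\bar z^j$. Its Jacobian determinant at $\bar\bZ$ is $\det S_{jj}$.
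Hence the density of $(Z^j,(\bar Z^i)_{i\ne j})$, evaluated at that random point, is $\prod_i\nu(\bar Z^i)/\det S_{jj}$.
Dividing by the product of the two marginal densities, we find
\[
I\big(Z^j;(\bar Z^i)_{i\ne j}\big)=\E\,\iota_j,\qquad\iota_j=\log\frac{\nu(\bar Z^j)}{q(Z^j)\det S_{jj}}.
\]
Fischer's inequality for positive definite matrices states that $\det S\le\prod_j\det S_{jj}$. Therefore, almost surely,
\[
\sum_j\iota_j\le\log\frac{\prod_j\nu(\bar Z^j)}{\prod_jq(Z^j)\cdot\det S}=\log\frac{\rho(\bZ)}{\prod_jq(Z^j)}.
\]
Each $\iota_j$ is a log-likelihood ratio evaluated under its numerator, so its negative part is integrable.
Taking expectations completes the proof.
\end{proof}

\subsection{Properties of the Drift and the Iterates}

Let $g(z,w)=\nabla_z\Omega(z,w)$. Explicitly, $g(z,w)=(\nabla_xV(x,y'),-\nabla_yV(x',y))$ for $z=(x,y)$ and $w=(x',y')$. By Assumption~\ref{As},
\[
\alpha\,\Id\preceq\nabla_zg(z,w)\preceq L\,\Id,\qquad|g(z,w)-g(z,w')|\le L|w-w'|,\qquad g(z^*,z^*)=0.
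\]
The drift of particle $i$ is $b^i(\bz)=-\frac1N\sum_jg(z^i,z^j)$.
By convexity of $\Omega(\cdot,w)$ and the identity $\sum_{i,j}\Omega(z^i,z^j)=0$, we have for all $\bz,\bar\bz$
\begin{equation}\label{Eq:Convex}
\langle b(\bz),\bz-\bar\bz\rangle=\frac1N\sum_{i,j}\langle g(z^i,z^j),\bar z^i-z^i\rangle\le\frac1N\sum_{i,j}\Omega(\bar z^i,z^j).
\end{equation}

The next lemma is essentially in \citet{CMWW25}. We include a proof because we need the Lipschitz constant $L$ for $b$, in place of their $2L$.

\begin{lemma}\label{Lem:Basic}
Let $\eta\le\alpha/L^2$. Then~\eqref{Eq:Alg} has a unique stationary law $\rho_\infty\in\P(\R^{DN})$.
This law is exchangeable, has a smooth positive density, and satisfies $(\alpha/2)$-LSI. Moreover,
\[
\E_{\rho_\infty}|\bZ-\bz^*|^2\le\frac{2DN}\alpha,\qquad
\E|\bz_k-\bz^*|^2\le NR^2,\qquad
W_2(\rho_k,\rho_\infty)\le2\sqrt N\,R\,e^{-\alpha\eta k/2}.
\]
\end{lemma}

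\begin{proof}
The field $F=(\nabla_xV,-\nabla_yV)$ is $L$-Lipschitz and $\alpha$-strongly monotone.
Given $\bz$ and $\bar\bz$, put $u_{ij}=(x^i-\bar x^i,\,y^j-\bar y^j)$ and $F_{ij}=F(x^i,y^j)-F(\bar x^i,\bar y^j)$.
Then $\frac1N\sum_{i,j}|u_{ij}|^2=|\bz-\bar\bz|^2$. By direct computation and by Jensen's inequality, respectively,
\[
\langle b(\bz)-b(\bar\bz),\bz-\bar\bz\rangle=-\frac1N\sum_{i,j}\langle F_{ij},u_{ij}\rangle,\qquad
|b(\bz)-b(\bar\bz)|^2\le\frac1N\sum_{i,j}|F_{ij}|^2.
\]
So $-b$ is $\alpha$-strongly monotone and $L$-Lipschitz.
The map $\bz\mapsto\bz+\eta b(\bz)$ fixes $\bz^*$, and its squared Lipschitz constant is at most $1-2\alpha\eta+\eta^2L^2\le1-\alpha\eta$.

One step of the algorithm is thus a strict contraction in $W_2$. This gives existence and uniqueness of $\rho_\infty$, and uniqueness gives exchangeability.
The density is smooth and positive because $\rho_\infty$ is a Gaussian convolution.
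The two moment bounds follow from
\[
\E|\bz_{k+1}-\bz^*|^2\le(1-\alpha\eta)\,\E|\bz_k-\bz^*|^2+2\eta DN.
\]
They imply $W_2(\rho_0,\rho_\infty)\le2\sqrt NR$, and the Wasserstein bound follows by contraction.

Finally, if $\bz_0=\bz^*$, then $\bz_k$ is a function of the Gaussian vector $(\zeta_0,\dots,\zeta_{k-1})$ with squared Lipschitz constant at most $2\eta\sum_{j\ge0}(1-\alpha\eta)^j=2/\alpha$.
Applying (F1) and letting $k\to\infty$ gives the LSI.
\end{proof}

We also need a bound on Fisher information that is uniform in $\eta$. The proof is a discrete version of the shift coupling of \citet{Wang14}.

\begin{lemma}\label{Lem:Fisher}
If~\eqref{Eq:Step} holds and $k\eta\ge1/L$, then $J(\rho_k)\le3LDN$. In particular, $J(\rho_\infty)\le3LDN$.
\end{lemma}

\begin{proof}
Let $r=\lceil1/(L\eta)\rceil\le k$ and $s=rL\eta\in[1,2]$.
Fix $u\in\R^{DN}$, and set $\tilde\bz_j=\bz_{k-r+j}+\frac jru$ for $0\le j\le r$.
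This is a Markov chain that starts from $\rho_{k-r}$ and has Gaussian transitions with covariance $2\eta\,\Id$.
At every point, its transition mean differs from that of~\eqref{Eq:Alg} by at most $|u|(1/r+L\eta)$.
By the chain rule and data processing,
\[
\KL\big(\rho_k(\cdot-u)\,\|\,\rho_k\big)\le r\cdot\frac{|u|^2(1/r+L\eta)^2}{4\eta}=\frac{(1+s)^2}{4s}L|u|^2\le\frac32L|u|^2.
\]
The left side equals $\E_{\rho_k}\psi(\rho_k(\cdot-u)/\rho_k)$, where $\psi(x)=x\log x-x+1\ge0$.
Take $u=te$ for a unit vector $e$, divide by $t^2$, and let $t\to0$.
Fatou's lemma gives $\E_{\rho_k}\langle e,\nabla\log\rho_k\rangle^2\le3L$.
Summing over an orthonormal basis proves the claim.
\end{proof}

\subsection{A Variational Inequality for Stationary Laws}

\begin{lemma}\label{Lem:EVI}
Let $Z\sim p$ and $\xi$ be square-integrable random vectors in $\R^n$, and let $\zeta\sim\N(0,\Id)$ be independent of $(Z,\xi)$.
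Suppose $Z+\eta\xi+\sqrt{2\eta}\,\zeta\sim p$.
Let $\mu\in\P(\R^n)$ have finite entropy, and let $\bar Z\sim\mu$ be optimally coupled with $Z$. Then
\[
H(\mu)-H(p)\le\E\langle\xi,Z-\bar Z\rangle+\frac\eta2\big(\E|\xi|^2-J(p)\big).
\]
\end{lemma}

\begin{proof}
Let $p_0$ be the law of $Z+\eta\xi$, and let $p_t$ be its heat flow, so that $p_\eta=p$.
By (F4), $H(p_t)\le H(p)-(\eta-t)J(p)$ for $0<t\le\eta$. The evolution variational inequality then gives
\[
W_2(p,\mu)^2\le W_2(p_0,\mu)^2+2\eta\big(H(p)-H(\mu)\big)-\eta^2J(p).
\]
On the other hand,
\[
W_2(p_0,\mu)^2\le\E|Z+\eta\xi-\bar Z|^2=W_2(p,\mu)^2+2\eta\,\E\langle\xi,Z-\bar Z\rangle+\eta^2\,\E|\xi|^2.
\]
Add the two inequalities and divide by $2\eta$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Bias of the Stationary Law}\label{App:Stat}

In this section~\eqref{Eq:Step} holds, $\rho=\rho_\infty$, and $\bZ\sim\rho$.
Let $q$ be the law of $Z^1$, and put $f=f_q$ and $\nu=\Phi(q)$.
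Then $f\in C^2$ and $\alpha\,\Id\preceq\nabla^2f\preceq L\,\Id$. Define
\[
K=\KL(q\,\|\,\nu)=\Gap(q),\qquad T=\KL(\rho\,\|\,q^{\otimes N}).
\]
Both are finite, since $\rho$ and $q$ are Gaussian convolutions with finite second moment. By~\eqref{Eq:Gibbs} and~\eqref{Eq:GapFormula},
\begin{equation}\label{Eq:TK}
\Gap_N(\rho)=T+NK=NH(\nu)-H(\rho)-N\,\E_\nu f.
\end{equation}
We will apply Lemma~\ref{Lem:EVI} twice, first to $\bZ$ and then to $Z^1$. Both applications involve the quantities
\[
\beta=b^1(\bZ)+\nabla f(Z^1),\qquad v=\E[\beta\mid Z^1],\qquad\Gamma=\frac\eta2\big(\E|b^1(\bZ)|^2-J(q)\big).
\]

\subsection{Bounds on the Drift Fluctuation}

\begin{lemma}\label{Lem:Fluct}
For $N\ge3$,
\[
\|v\|_2^2\le\frac{20L^2}{\alpha N^2}(D+T),\qquad\|\beta\|_2^2\le\frac{32L^2}{\alpha}\Big(\frac DN+\frac T{N^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $\tilde g(z,w)=\nabla f(z)-g(z,w)$. Then $\E_{W\sim q}\,\tilde g(z,W)=0$ for every $z$, and $\beta=\frac1N\sum_j\tilde g(Z^1,Z^j)$.

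We first bound the term $j=1$. If $W\sim q$ is independent of $Z^1$, then by (F1),
\[
\|\tilde g(Z^1,Z^1)\|_2^2\le L^2\|Z^1-W\|_2^2=2L^2\,\Var(Z^1)\le\frac{4L^2D}\alpha.
\]

Split $\{2,\dots,N\}$ into two sets of size at most $N/2$. Let $\A$ be one of them, and write $Z^\A=(Z^j)_{j\in\A}$.
By the chain rule, (F3) and exchangeability,
\[
T\ge\E\,\KL\big(\mathrm{Law}(Z^{\A^c}\mid Z^\A)\,\big\|\,q^{\otimes|\A^c|}\big)\ge\sum_{i\notin\A}I(Z^i;Z^\A)\ge\frac N2\,I(Z^1;Z^\A).
\]
The law of $Z^\A$ satisfies $(\alpha/2)$-LSI.
By (F2), there is a copy $W^\A$ of $Z^\A$, independent of $Z^1$, with $\|Z^\A-W^\A\|_2^2\le8T/(\alpha N)$.

For fixed $z$, the map $\phi_z(w^\A)=\frac1N\sum_{j\in\A}\tilde g(z,w^j)$ has squared Lipschitz constant at most $L^2/(2N)$, and $\E\,\phi_z(W^\A)=0$. Therefore
\[
\|\phi_{Z^1}(Z^\A)-\phi_{Z^1}(W^\A)\|_2^2\le\frac{4L^2T}{\alpha N^2},\qquad
\E[\phi_{Z^1}(W^\A)\mid Z^1]=0,\qquad
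\|\phi_{Z^1}(W^\A)\|_2^2\le\frac{L^2D}{\alpha N},
\]
where the last bound uses (F1). Adding the term $j=1$ and the contributions of the two sets, we obtain
\[
\|v\|_2\le\frac{L}{\sqrt\alpha}\cdot\frac{2\sqrt D+4\sqrt T}N,\qquad
\|\beta\|_2\le\frac L{\sqrt\alpha}\Big(\frac{2\sqrt D+4\sqrt T}N+2\sqrt{\frac DN}\Big)\le\frac{4L}{\sqrt\alpha}\Big(\sqrt{\frac DN}+\frac{\sqrt T}N\Big).
\]
Squaring and using the Cauchy-Schwarz inequality proves the lemma.
\end{proof}

\subsection{Bound on the Discretization Term}

\begin{lemma}\label{Lem:Gamma}
For $N\ge3$,
\[
\Gamma\le\frac K4+25L^2\eta^2D+\frac{18\kappa^2D}{N^2}+\frac{11\kappa T}{N^2}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\E_q[|\nabla f|^2-\Delta f]$ and $\Lambda_+=\max\{\Lambda,0\}$. We first bound $\Lambda$ in terms of $K$.
Put $\lambda=8\eta\le1/(2L)$. The map $G(z)=z-\lambda\nabla f(z)$ is a $C^1$ diffeomorphism.
By smoothness of $f$ and the bound $-\log(1-x)\le x+x^2$ on $[0,\frac12]$,
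\begin{align*}
0\le\KL(G_\#q\,\|\,\nu)&=K+\E_q[f\circ G-f]-\E_q\log\det(\Id-\lambda\nabla^2f)\\
&\le K-\lambda\Big(1-\frac{\lambda L}2\Big)\E_q|\nabla f|^2+\lambda\,\E_q\Delta f+\lambda^2L^2D\\
&\le K-\lambda\Big(1-\frac{\lambda L}2\Big)\Lambda+\frac32\lambda^2L^2D.
\end{align*}
The last line uses $\Delta f\le LD$. Since $1-\lambda L/2\ge3/4$, we conclude that
\begin{equation}\label{Eq:Lambda}
\eta\Lambda_+\le\frac K6+16L^2\eta^2D.
\end{equation}

Expanding $\E_q|\nabla\log q+\nabla f|^2\ge0$ and integrating by parts gives $-J(q)\le\E_q[|\nabla f|^2-2\Delta f]$.
Since $b^1(\bZ)=-\nabla f(Z^1)+\beta$, it follows that
\[
\Gamma\le\eta\Lambda-\eta\,\E\langle\nabla f(Z^1),v\rangle+\frac\eta2\|\beta\|_2^2.
\]
By Young's inequality, the middle term is at most $\frac12L\eta^2(\Lambda+LD)+\|v\|_2^2/(2L)$.
Using $L\eta\le1/16$, then~\eqref{Eq:Lambda} and Lemma~\ref{Lem:Fluct}, we get
\begin{align*}
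\Gamma&\le\frac{33}{32}\eta\Lambda_++\frac12L^2\eta^2D+\frac{\|v\|_2^2}{2L}+\frac\eta2\|\beta\|_2^2\\
&\le\frac K4+17L^2\eta^2D+\frac{10\kappa(D+T)}{N^2}+\frac{16\kappa L\eta D}N+\frac{\kappa T}{N^2}.
\end{align*}
It remains to use $16\kappa L\eta/N\le8L^2\eta^2+8\kappa^2/N^2$ and $\kappa\ge1$.
\end{proof}

\subsection{The Joint Law}

\begin{proposition}\label{Prop:Joint}
If $N\ge48\kappa$, then $T+NK\le13\kappa D+50L^2\eta^2DN$.
\end{proposition}

\begin{proof}
\textbf{(1) Reduction to pairs.}
Let $\bar\bZ\sim\nu^{\otimes N}$ be optimally coupled with $\bZ$.
Apply Lemma~\ref{Lem:EVI} with $p=\rho$, $\mu=\nu^{\otimes N}$ and $\xi=b(\bZ)$.
Since $J(\rho)\ge NJ(q)$, the last term in that lemma is at most $N\Gamma$.
Together with~\eqref{Eq:Convex} and~\eqref{Eq:TK}, this gives
\begin{equation}\label{Eq:Reduce}
T+NK\le\frac1N\sum_{i,j}c_{ij}+N\Gamma,\qquad c_{ij}=\E\,\Omega(\bar Z^i,Z^j)-\E_\nu f.
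\end{equation}
Note that $c_{ij}$ would vanish if $\bar Z^i$ and $Z^j$ were independent.

\medskip\noindent
\textbf{(2) Decoupling.}
For each pair $(i,j)$ we choose $W^{ij}\sim\nu$ independent of $Z^j$, and set $\delta_{ij}=\|\bar Z^i-W^{ij}\|_2$.
For $i=j$ we take a fresh independent sample, so that $\delta_{ii}^2\le2D/\alpha$.
For $i\ne j$ we use (F2). Then (F3) and Lemma~\ref{Lem:Brenier} give
\begin{equation}\label{Eq:Delta}
\sum_{i\ne j}\delta_{ij}^2\le\frac2\alpha\sum_{i\ne j}I(Z^j;\bar Z^i)\le\frac2\alpha\sum_jI\big(Z^j;(\bar Z^i)_{i\ne j}\big)\le\frac{2T}\alpha.
\end{equation}
We have $\E\,\Omega(W^{ij},Z^j)=\E_\nu f$, and $\Omega(\cdot,z)$ is $L$-smooth. Hence
\begin{equation}\label{Eq:cij}
c_{ij}\le\E\langle g(W^{ij},Z^j),\bar Z^i-W^{ij}\rangle+\frac L2\delta_{ij}^2.
\end{equation}

\medskip\noindent
\textbf{(3) Splitting the force.}
Let $\bar g(z)=\E_{W\sim\nu}\,g(W,z)$, which is $L$-Lipschitz.
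Let $M(w,z)=\nabla_wg(w,z)$. Then $M^2\preceq LM$ and $\E_{Z\sim q}M(w,Z)=\nabla^2f(w)$.
Take $W\sim\nu$ and $Z\sim q$ independent. Applying (F6) to each coordinate of $g(\cdot,Z)$ gives
\[
\|g(W,Z)-\bar g(Z)\|_2^2\le\E\,\Tr\big(\nabla^2f(W)^{-1}M(W,Z)^2\big)\le L\,\E\,\Tr\big(\nabla^2f(W)^{-1}M(W,Z)\big)=LD.
\]
Since $W^{ij}$ is independent of $Z^j$ and has the same mean as $\bar Z^i$, inequality~\eqref{Eq:cij} implies
\[
c_{ij}\le\E\langle\bar g(Z^j),\bar Z^i-\E\bar Z^i\rangle+\sqrt{LD}\,\delta_{ij}+\frac L2\delta_{ij}^2.
\]

\medskip\noindent
\textbf{(4) Summation.}
The map $\bz\mapsto\sum_j\bar g(z^j)$ is $L\sqrt N$-Lipschitz. By the Cauchy-Schwarz inequality and (F1),
\[
\frac1N\,\E\Big\langle\sum_j\bar g(Z^j),\sum_i(\bar Z^i-\E\bar Z^i)\Big\rangle\le\frac1N\sqrt{\frac{2DL^2N}\alpha}\sqrt{\frac{DN}\alpha}=\sqrt2\,\kappa D.
\]
The remaining terms with $i=j$ contribute at most $\sqrt{2\kappa}\,D+\kappa D$ to $\frac1N\sum_{i,j}c_{ij}$.
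By~\eqref{Eq:Delta} and Cauchy-Schwarz, those with $i\ne j$ contribute at most
\[
\sqrt{2\kappa DT}+\frac{\kappa T}N\le2\kappa D+\frac T4+\frac{\kappa T}N.
\]
Thus $\frac1N\sum_{i,j}c_{ij}\le6\kappa D+T/4+\kappa T/N$. We insert this bound and Lemma~\ref{Lem:Gamma} into~\eqref{Eq:Reduce}:
\[
T+NK\le\Big(6+\frac{18\kappa}N\Big)\kappa D+\Big(\frac14+\frac{12\kappa}N\Big)T+\frac{NK}4+25L^2\eta^2DN.
\]
For $N\ge48\kappa$, the right side is at most $\frac{13}2\kappa D+\frac12(T+NK)+25L^2\eta^2DN$. The claim follows.
\end{proof}

For small $N$ we use a cruder estimate.

\begin{proposition}\label{Prop:Crude}
For every $N\ge1$, we have $T+NK\le(3+\frac12\log\kappa)\,DN$.
\end{proposition}

\begin{proof}
Stationarity of the first two moments gives $\E\,b(\bZ)=0$ and
\[
-\E\langle b(\bZ),\bZ-\bz^*\rangle=DN+\frac\eta2\E|b(\bZ)|^2\le DN+\frac{\eta L^2}2\cdot\frac{2DN}\alpha\le2DN.
\]
Apply~\eqref{Eq:Convex} with $\bar\bZ\sim\nu^{\otimes N}$ independent of $\bZ$, and take expectations. This yields $-N\,\E_\nu f\le2DN$.
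Since $\nu$ has variance at most $D/\alpha$, we have $H(\nu)\le\frac D2\log\frac{2\pi e}\alpha$.
By Lemma~\ref{Lem:Fisher} and Stam's inequality, $H(\rho)\ge\frac{DN}2\log\frac{2\pi e}{3L}$.
Now~\eqref{Eq:TK} gives $T+NK\le(2+\frac12\log(3\kappa))DN$, which implies the claim.
\end{proof}

\subsection{The Average Particle}

\begin{proposition}\label{Prop:Avg}
For every $N\ge1$, we have $K\le50L^2\eta^2D+7000\,\kappa^3D/N^2$.
\end{proposition}

\begin{proof}
If $N<48\kappa$, then Proposition~\ref{Prop:Crude} gives $K\le3\kappa D\le3\cdot48^2\,\kappa^3D/N^2$, and $3\cdot48^2<7000$.
If $48\kappa\le N<120\kappa^2$, then Proposition~\ref{Prop:Joint} gives
\[
K\le50L^2\eta^2D+\frac{13\kappa D}N\le50L^2\eta^2D+\frac{1560\,\kappa^3D}{N^2}.
\]

Now let $N\ge120\kappa^2$. Apply Lemma~\ref{Lem:EVI} with $Z=Z^1$, $p=q$, $\mu=\nu$ and $\xi=b^1(\bZ)$.
Take $\bar Z$ to be the image of $Z^1$ under the optimal map from $q$ to $\nu$.
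Then $Z^1-\bar Z$ is a function of $Z^1$, so in the inner product we may replace $\xi$ by its conditional mean $-\nabla f(Z^1)+v$.
By strong convexity of $f$,
\[
H(\nu)-H(q)\le\E_\nu f-\E_qf-\frac\alpha2W_2(q,\nu)^2+\|v\|_2\,W_2(q,\nu)+\Gamma.
\]
Since $K=H(\nu)-H(q)+\E_qf-\E_\nu f$, we obtain $K\le\|v\|_2^2/(2\alpha)+\Gamma$.
Lemmas~\ref{Lem:Fluct} and~\ref{Lem:Gamma} now give
\[
\frac34K\le25L^2\eta^2D+\frac{28\kappa^2(D+T)}{N^2}.
\]
By Proposition~\ref{Prop:Joint}, $D+T\le14\kappa D+50L^2\eta^2DN$. Hence
\[
K\le\Big(34+\frac{1900\,\kappa^2}N\Big)L^2\eta^2D+\frac{532\,\kappa^3D}{N^2}.
\]
The first coefficient is below $50$ when $N\ge120\kappa^2$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Proofs for the Finite-Particle Algorithm}

\subsection{Proof of Theorems~\ref{Thm:Joint} and~\ref{Thm:Avg} (Biased Convergence)}\label{App:Main}

\begin{proof}
Keep the notation of Appendix~\ref{App:Stat}, and let $p=\rho_k^{\avg}$.
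By Propositions~\ref{Prop:Joint}, \ref{Prop:Crude} and~\ref{Prop:Avg} with $D=2d$, it suffices to show that
\begin{equation}\label{Eq:Transfer}
\Gap_N(\rho_k)\le\Gap_N(\rho)+N\,\Err(k\eta),\qquad\Gap(p)\le\Gap(q)+\Err(k\eta).
\end{equation}
We compare the two terms in~\eqref{Eq:GapFormula} separately. Put $\omega=2Re^{-\alpha\eta k/2}$.
By Lemma~\ref{Lem:Basic}, $W_2(\rho_k,\rho)\le\sqrt N\omega$, and therefore $W_2(p,q)\le\omega$.

\medskip\noindent
\textbf{(1) The entropy.}
Lemma~\ref{Lem:Fisher} and (F3) give $J(\rho_k)\le3LDN$ and $J(p)\le3LD$.
Since $R^2\ge2D/\alpha$, we have $\sqrt{3LD}\le2LR$. By (F5),
\[
H(\rho)-H(\rho_k)\le2NLR\,\omega,\qquad H(q)-H(p)\le2LR\,\omega.
\]

\medskip\noindent
\textbf{(2) The function $\Psi$.}
Let $Z'\sim p$ and $Z\sim q$ be optimally coupled, and let $W\sim\Phi(p)$ be independent of them.
By~\eqref{Eq:Gibbs}, antisymmetry and convexity,
\[
\Psi(p)-\Psi(q)\le\E[f_q(W)-f_p(W)]=\E[\Omega(Z',W)-\Omega(Z,W)]\le\|g(Z',W)\|_2\,\omega.
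\]
Lemma~\ref{Lem:Basic} gives $\|Z'-z^*\|_2\le R$.
The minimizer $z_p$ of $f_p$ therefore satisfies $|z_p-z^*|\le|\nabla f_p(z^*)|/\alpha\le\kappa R$.
Integration by parts gives
\[
\alpha\|W-z_p\|_2^2\le\E\langle\nabla f_p(W),W-z_p\rangle=D,
\]
so $\|W-z_p\|_2\le R$. Hence
\[
\|g(Z',W)\|_2\le L\big(\|Z'-z^*\|_2+\|W-z^*\|_2\big)\le3\kappa LR.
\]

The two contributions add up to at most $5\kappa LR\,\omega=\Err(k\eta)$ per particle. This proves~\eqref{Eq:Transfer}.
\end{proof}

\subsection{Proof of Corollaries~\ref{Cor:Complexity} and~\ref{Cor:Cont} (Iteration Complexity and Continuous Time)}\label{App:Cor}

\begin{proof}[Proof of Corollary~\ref{Cor:Complexity}]
The chosen step size satisfies~\eqref{Eq:Step} and $100L^2\eta^2d\le\eps/3$.
For a warm start, $R^2\le7\kappa^2d/\alpha$, so $\Err(t)\le70\kappa^4d\,e^{-\alpha t/2}$.
Since $1/(\alpha\eta)=\max\{\kappa^2,18\kappa\sqrt{d/\eps}\}$, the condition on $k$ gives $k\eta\ge1/L$ and $\Err(k\eta)\le\eps/3$.

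If $N\ge210\kappa^{3/2}\sqrt{d/\eps}$, then $14000\kappa^3d/N^2\le\eps/3$, and we use Theorem~\ref{Thm:Avg}.
If $N\ge78\kappa d/\eps$, then $N\ge48\kappa$ and $26\kappa d/N\le\eps/3$, and we use Theorem~\ref{Thm:Joint} with $\Gap(\rho_k^{\avg})\le\Gap_N(\rho_k)/N$.
In both cases $\Gap(\rho_k^{\avg})\le\eps$. Lemma~\ref{Lem:Gap} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Cont}]
Take $\eta=t/k$ and let $k\to\infty$. Since $b$ is Lipschitz, the Euler scheme converges in mean square, so $\rho_k\to\mu_t$ in $W_2$.
The functional $-H$ is lower semicontinuous in $W_2$.
So is $\Psi$, which by~\eqref{Eq:Gibbs} is a supremum of $W_2$-continuous functions.
By~\eqref{Eq:GapFormula}, the bounds of Theorems~\ref{Thm:Joint} and~\ref{Thm:Avg} pass to the limit.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Proofs of the Lower Bounds}\label{App:Lower}

Each payoff below is a quadratic form. Hence $z^*=0$, and the equilibrium consists of centered Gaussians with precision matrices $\nabla^2_{xx}V$ and $-\nabla^2_{yy}V$.
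We use two elementary bounds. By Talagrand's inequality,
\begin{equation}\label{Eq:Mean}
\mathsf M(p)\ge\frac\alpha2|\E_pZ|^2.
\end{equation}
For $\theta\ge0$,
\begin{equation}\label{Eq:VarKL}
\KL\big(\N(0,(1+\theta)\sigma^2)\,\|\,\N(0,\sigma^2)\big)=\frac{\theta-\log(1+\theta)}2\ge\frac{\min\{\theta,1\}^2}{12}.
\end{equation}

\subsection{Proof of Theorem~\ref{Thm:LowerIter} (Number of Iterations)}

\begin{proof}
Use a warm start with $m=(m^X,0)$ and $|m|^2=\kappa^2d/\alpha$. Put $\ell=\log(\kappa d/\eps)$, so that $\ell>2$.
We give one payoff for each term in the maximum.

\medskip\noindent
\textbf{(1) Rotation.}
Let $V=\frac\alpha2|x|^2+\sqrt{L^2-\alpha^2}\,\langle x,y\rangle-\frac\alpha2|y|^2$.
The mean $m_k$ of the average particle follows deterministic gradient descent-ascent. For every $\eta>0$,
\[
|m_k|^2=(1-2\alpha\eta+L^2\eta^2)^k|m|^2\ge(1-\kappa^{-2})^k|m|^2\ge e^{-2k/\kappa^2}|m|^2.
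\]
By~\eqref{Eq:Mean} and $\kappa\ge2$, we get $\mathsf M(\rho_k^{\avg})\ge\kappa d\,e^{-2k/\kappa^2}$. So error at most $\eps$ requires $k\ge\kappa^2\ell/2$.

\medskip\noindent
\textbf{(2) Discretization bias.}
Let $V=\frac\alpha2|x|^2-\frac L2|y|^2$, and put $h=L\eta$.
The $y$-marginal of the average particle is $\N(0,\frac{1+\theta_k}L\Id)$, where
\begin{equation}\label{Eq:Theta}
\theta_0=0,\qquad\theta_{k+1}=(1-h)^2\theta_k+h^2.
\end{equation}
Suppose $\mathsf M(\rho_k^{\avg})\le\eps$. Then $k\ge1$ by~\eqref{Eq:Mean}, and~\eqref{Eq:VarKL} gives
\[
h^2\le\theta_k\le\sqrt{12\eps/d}<\tfrac14.
\]
In particular, $h<1/2$. The mean satisfies $|m_k|^2=(1-h/\kappa)^{2k}|m|^2\ge e^{-4hk/\kappa}|m|^2$.
By~\eqref{Eq:Mean}, we must have $hk\ge\kappa\ell/4\ge1$. Solving~\eqref{Eq:Theta}, we then find
\[
\theta_k=\frac{h\,(1-(1-h)^{2k})}{2-h}\ge\frac h2(1-e^{-2})\ge\frac h3.
\]
Therefore $h\le11\sqrt{\eps/d}$, and $k\ge\frac{\kappa\ell}{4h}\ge\frac{\kappa\ell}{44}\sqrt{d/\eps}$.
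\end{proof}

\subsection{Proof of Theorem~\ref{Thm:LowerBias} (Stationary Bias)}

\begin{proof}
Letting $k\to\infty$ in~\eqref{Eq:Theta} gives $\theta_\infty\ge L\eta/2$. By~\eqref{Eq:VarKL}, that payoff has $\mathsf M(\rho_\infty^{\avg})\ge L^2\eta^2d/48$.
It remains to construct a payoff for the second term.

\medskip\noindent
\textbf{(1) Construction.}
Let $r=\min\{d,\lfloor\kappa/16\rfloor,4N\}$, so that $r\ge4$. Put $n=2r$ and $c=L/4$.
On $\R^n$, let $U=\sum_{j<n}e_{j+1}e_j^\top$ be the shift, and set
\[
A_0=e_1e_1^\top+U-U^\top,\qquad A=\alpha\,\Id+cA_0.
\]
Assign the odd coordinates to $x$ and the even coordinates to $y$.
Let $C$ be the block of $c(U-U^\top)$ with odd rows and even columns, and define
\[
V_0(x,y)=\frac\alpha2|x|^2+\frac c2x_1^2+\langle x,Cy\rangle-\frac\alpha2|y|^2.
\]
Then $(\nabla_xV_0,-\nabla_yV_0)=Az$, so $\|\nabla^2V_0\|_{\mathsf{op}}=\|A\|_{\mathsf{op}}\le\alpha+3c\le L$.
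Let $V$ be the sum of $\lfloor d/r\rfloor$ copies of $V_0$ on disjoint blocks of coordinates, with curvature $\pm\alpha$ and no interaction on the remaining coordinates.
This payoff satisfies Assumption~\ref{As}.

\medskip\noindent
\textbf{(2) Stationary variance.}
Consider one block, and let $a=\alpha+c$. At equilibrium its first coordinate has variance $1/a$.
Under~\eqref{Eq:Alg}, the center of mass $\frac1N\sum_iz^i$ has drift matrix $-A$, and the deviations from it have drift matrix $-(\alpha\,\Id+c\,e_1e_1^\top)$.
The two are driven by independent noise.
At stationarity, the first coordinate of each particle is therefore a centered Gaussian with variance
\begin{equation}\label{Eq:Variance}
\frac{1-1/N}{a(1-\eta a/2)}+\frac{\Sigma_{11}}N\ge\frac1a\Big(1+\frac{c\,\Sigma_{11}-1}N\Big).
\end{equation}
Here $\Sigma\succeq0$ solves $\Sigma=(\Id-\eta A)\Sigma(\Id-\eta A)^\top+2\eta\,\Id$, or equivalently
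\[
A\Sigma+\Sigma A^\top=2\,\Id+\eta A\Sigma A^\top\succeq2\,\Id.
\]

\medskip\noindent
\textbf{(3) Comparison.}
Define
\[
B=(2n-1)\,\Id-(n-1)\,e_1e_1^\top+\sum_{j<n}(n-j)\big(e_{j+1}e_j^\top+e_je_{j+1}^\top\big).
\]
Then $B_{11}=n$ and $B\preceq4n\,\Id$. Direct multiplication gives
\[
A_0B+BA_0^\top=2\,\Id+U^2+(U^\top)^2\preceq4\,\Id.
\]
Since $\alpha n\le c/2$, it follows that $AB+BA^\top\preceq(4c+8\alpha n)\,\Id\preceq8c\,\Id$.
Thus $X=\Sigma-B/(4c)$ satisfies $AX+XA^\top=Q$ for some $Q\succeq0$.
Because $A+A^\top\succ0$, we have
\[
X=\int_0^\infty e^{-tA}Qe^{-tA^\top}dt\succeq0.
\]
Hence $c\,\Sigma_{11}\ge n/4=r/2$.

By~\eqref{Eq:Variance}, the variance exceeds its equilibrium value by a relative amount of at least $r/(4N)$, and $r/(4N)\le1$.
The blocks are independent, and there are at least $d/(2r)$ of them. So~\eqref{Eq:VarKL} gives
\[
\mathsf M(\rho_\infty^{\avg})\ge\frac d{2r}\cdot\frac1{12}\Big(\frac r{4N}\Big)^2=\frac{dr}{384N^2}.
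\]
Since $r\ge\min\{\kappa,d,N\}/20$, this proves the theorem.
\end{proof}

\end{document}
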